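\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\title[A short proof of Chen's theorem]
{A short proof of Chen's theorem on pluricanonical maps of 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Chen showed that the $m$-canonical map of a 3-fold of general type with
$P_k\ge 2$ is birational for $m\ge 5k+6$, and for $m=8$ when $k=1$. We obtain
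both statements from one short argument, with no division into cases, which
gives birationality for every $m\ge 4k+4$. Once a minimal model is chosen, it
needs only Kawamata--Viehweg vanishing, adjunction, the Hodge index theorem
and Zariski decomposition.
\end{abstract}

\maketitle

\section*{\rm Introduction}

Let $X$ be a 3-fold of general type, with plurigenera $P_m(X)$ and
pluricanonical maps $\phi_m$. A single pencil in $|kK_X|$ forces $\phi_m$ to
be birational for some $m$ linear in $k$. Koll\'ar (\cite{Kol}, Corollary 4.8)
found this with $m=11k+5$, and M.~Chen (\cite{Ch}, Theorem 0.1) obtained it
for every $m\ge 5k+6$. Chen's proof divides according to the dimension of
$\phi_k(X)$ and the genus of the base of the pencil. Its hardest case uses
positivity of direct images, an infinite sequence of liftings and Xiao's
theorem on bicanonical systems. A further study of six types of surfaces gives
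the bound $8$ for $k=1$. Later J.~A.~Chen and M.~Chen (\cite{CC2}, Section 2)
reached $4k+5$ except for rational pencils of surfaces with $p_g=0$, and the
optimal bounds $11$ and $14$ are now known for $k=2$ and $k=3$
(\cite{CC3}, \cite{HY}). In this paper all pencils and all surfaces are
treated in the same way, and the outcome is the following.

\begin{thm}\label{T:main}
If $X$ is a smooth projective 3-fold of general type and $P_k(X)\ge 2$, then
$\phi_m$ is birational onto its image for every $m\ge 4k+4$. In particular
this holds for every $m\ge 5k+6$.
\end{thm}

The second theorem of \cite{Ch} becomes a special case.

\begin{thm}\label{T:pg}
If $X$ is a smooth projective 3-fold of general type and $p_g(X)\ge 2$, then
$\phi_m$ is birational onto its image for every $m\ge 8$.
\end{thm}

We work over an arbitrary algebraically closed field of characteristic zero.

As in \cite{Ch}, let $k_0(X)$ be the least $k$ with $P_k(X)\ge 2$, and let
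$k_s(X)$ be the least integer from which on all $\phi_m$ are birational. The
{\it relative canonical stability} $\mu_s(3)$ is the supremum of
$k_s(X)/k_0(X)$ over all smooth projective 3-folds of general type. We recover
Chen's bound for it.

\begin{cor}\label{C:mu}
One has $k_s(X)\le 4k_0(X)+4$, and hence $\mu_s(3)\le 8$.
\end{cor}

\begin{remark}
The shortest route to Chen's theorem that we know in the later literature
combines two substantial results, applied on a surface $S$ of the pencil.

The first is the ``canonical restriction inequality'', which compares
$(k+1)K_X|_S$ with the canonical divisor of the minimal model of $S$. It
appears in limit form in \cite{Ch}, (2.6.1). It is deduced from Kawamata's
extension theorem in \cite{CC3}, Lemma 2.1 and \cite{CCJ}, Corollary 2.3.
Closest to our argument are \cite{Zh}, Proposition 4.1 and \cite{Yu},
Proposition 2.2, which apply adjunction on a special terminal model of the
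pencil constructed by Chen, Hu and Jiang \cite{CHJ}. Lemma \ref{L:adj} below
applies adjunction on the minimal model $X$ itself, so that neither an
extension theorem nor a special model is needed.

The second is the Reider-type criterion for $\bQ$-divisors due to Ma\c{s}ek
\cite{Mas} and Langer \cite{Lan}, which follows the work of Ein and Lazarsfeld
\cite{EL} on base points. Lemma \ref{L:sep} is a weak form of these criteria,
and we claim no novelty for its statement. The use of Zariski decomposition
for such results goes back to Sakai (\cite{Sak}; see also \cite{YZZ}). With
the constants chosen here, the proof comes down to the fact that a square is
not negative.

The choice of an arbitrary pencil in $|kK_X|$ is taken from \cite{Kol}, the
lifting of sections by vanishing is as in \cite{Ch}, and the last step is a
form of Tankeev's principle \cite{Ta}. Our contribution is the direct proofs
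of the two lemmas, and the strict inequality in Lemma \ref{L:adj}, which
replaces the six cases of \cite{Ch} for $k=1$. We have not seen the bound
$4k+4$ for general $k$ elsewhere.
\end{remark}

\section{\rm Two key lemmas}\label{S:1}

We write $\sim$ for linear and $\equiv$ for numerical equivalence. Besides
resolution of singularities and the Hodge index theorem, we quote four
standard results.

\smallskip
(a) {\it Minimal models} (\cite{Mo}, \cite{KM}). A smooth projective 3-fold of
general type is birational to a {\it minimal} one, that is, to a projective
3-fold $X$ with $\bQ$-factorial terminal singularities and $K_X$ nef and big.
Such an $X$ has finitely many singular points, and has the same pluricanonical
forms as any of its resolutions.

(b) {\it Vanishing} (\cite{Ka}, \cite{V}). Let $Q$ be a nef and big
$\bQ$-divisor on a smooth projective variety $Y$. If the fractional part of
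$Q$ has simple normal crossing support, then $H^1(Y,K_Y+\roundup{Q})=0$. On a
surface the condition on the support can be dropped (\cite{EL}, Lemma 1.1).

(c) {\it Zariski decomposition} (\cite{Laz}, Theorem 2.3.19). A big
$\bQ$-divisor on a smooth projective surface is a sum $P+N$ of $\bQ$-divisors
with $P$ nef, $N$ effective, $P\cdot N=0$ and $N^2\le 0$.

(d) {\it Adjunction} (see \cite{Re}, Section 2). If $T$ is a prime divisor on
a smooth variety $Y$ and $\nu:U\to T$ is its normalization, then
$\nu^*(K_Y+T)\sim K_U+\Gamma$, where the conductor $\Gamma$ is an effective
divisor.

\begin{defn}
A divisor $J$ on a smooth projective variety {\it separates} the distinct
points $x_1,\dots,x_r$ if the evaluation map
$H^0(J)\to\bigoplus_i\OO(J)|_{x_i}$ is surjective.
\end{defn}

\begin{lemma}\label{L:sep}
Let $A$ be a nef $\bQ$-divisor on a smooth projective surface $S$, and let
$x_1,\dots,x_r$ $(r\ge1)$ be distinct points outside the support of
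$B:=\roundup{A}-A$. Assume that $A^2>(r+1)^2$, and that $A\cdot C\ge r+1$ for
every irreducible curve $C$ through one of the $x_i$. Then
$J:=K_S+\roundup{A}$ separates $x_1,\dots,x_r$.
\end{lemma}

\begin{proof}
Let $\rho:S'\to S$ be the blow-up of the $x_i$, with exceptional divisor
$E=\sum E_i$. Put $A':=\rho^*A$ and $D:=A'-2E$. Since $D^2=A^2-4r>0$ and
$D\cdot A'>0$, the divisor $D$ is big. Write $D=P+N$ as in (c). Then $P$ is
nef and $P^2\ge D^2>0$.

\smallskip
Step 1. $A'\cdot N<r+1$.
\smallskip

Otherwise there is a multiple $G=\lambda N$, with $0<\lambda\le 1$, such that
$A'\cdot G=r+1$. Put $s:=E\cdot G$. Since $N^2\le0$,
$$r+1-2s=D\cdot G=\lambda N^2\le\lambda^2N^2=G^2 .$$
The class $G-\frac{r+1}{A^2}A'+\frac{s}{r}E$ is orthogonal to $A'$, so its
square is at most $0$ by the Hodge index theorem. This reads
$$G^2\le\frac{(r+1)^2}{A^2}-\frac{s^2}{r}<1-\frac{s^2}{r}.$$
The two displays give $(r-s)^2<0$, a contradiction.

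\smallskip
Step 2. The separation.
\smallskip

Put $R:=\rounddown{\rho^*B+N}\ge0$. Let $C'$ be an irreducible curve which
meets $E$ and is not one of the $E_i$. It is the strict transform of a curve
through some $x_i$, so it does not occur in $\rho^*B$, and
$A'\cdot C'\ge r+1$. As $A'$ is nef, Step 1 shows that its coefficient in $N$
is less than $1$. Thus $C'$ does not occur in $R$. It follows that
$$E+R=\sum n_iE_i+R',$$
where $n_i\ge1$ and $R'$ is effective and disjoint from $E$.

Now $K_{S'}+\roundup{P}=\rho^*J-(E+R)$. By (b), the restriction
$$H^0(S,J)=H^0(S',\rho^*J)\longrightarrow H^0(E+R,\rho^*J|_{E+R})$$
is surjective. Since $\rho^*J$ is trivial near each $E_i$, we may prescribe
any constant on each $n_iE_i$, and zero on $R'$.
\end{proof}

The second lemma supplies the numerical hypotheses of the first.

\begin{lemma}\label{L:adj}
Let $X$ be a minimal 3-fold, $S$ a smooth projective surface of general type,
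and $\nu:S\to X$ a morphism which is birational onto its image $T$. Assume
that $kK_X\sim T+Z$, where $k\ge 1$ and $Z$ is an effective divisor not
containing $T$. Then the nef class $L:=(k+1)\nu^*K_X$ satisfies

{\rm (i)} $L\cdot C\ge 1$ for all but finitely many irreducible curves
$C\subset S$;

{\rm (ii)} $L^2>1$.
\end{lemma}

\begin{proof}
Let $\sigma:S\to S_0$ be the morphism to the minimal model, and put
$M:=\sigma^*K_{S_0}$. This is a nef and big integral divisor with $K_S\ge M$.

Let $\Sigma\subset X$ be the finite set formed by the singular points of $X$
and the images of the curves contracted by $\nu$. Then
$U:=S\setminus\nu^{-1}(\Sigma)$ is finite and birational over
$T\setminus\Sigma$, so it is the normalization of this divisor of the smooth
3-fold $X\setminus\Sigma$. By (d), we have on $U$
$$L\sim\nu^*(K_X+T)+\nu^*Z\sim K_U+\Gamma+\nu^*Z\ge M .$$
Hence on $S$ we can write
$$L\equiv M+\Delta-\Delta',$$
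where $\Delta$ and $\Delta'$ are effective $\bQ$-divisors without common
components, and $\Delta'$ is contracted by $\nu$. From $L\cdot\Delta'=0$ we get
$$\Delta'^2=(M+\Delta)\cdot\Delta'\ge 0 .$$
But the intersection form is negative definite on the curves contracted by a
birational morphism. So $\Delta'=0$, and $L\equiv M+\Delta$.

All but finitely many irreducible curves $C$ satisfy $C\not\subset\Supp\Delta$
and $M\cdot C>0$. For these $L\cdot C\ge M\cdot C\ge1$, which is (i). As $L$
and $M$ are nef, we also have
$$L^2=M^2+M\cdot\Delta+L\cdot\Delta\ge M^2\ge 1 .$$

Suppose that $L^2=1$. Then $M\cdot\Delta=L\cdot\Delta=0$, so $\Delta^2=0$, and
$L\equiv M$ by the Hodge index theorem. Since $K_X$ is Cartier outside
$\Sigma$, we have $\nu^*K_X\equiv G+G'$, where $G$ is an integral divisor and
$G'$ is a $\bQ$-divisor contracted by $\nu$. Therefore
$$\frac1{k+1}=L\cdot\nu^*K_X=L\cdot G=M\cdot G\in{\mathbb Z},$$
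which is impossible. This proves (ii).
\end{proof}

\section{\rm The case with $P_k\ge 2$}\label{S:2}

By (a), we may take $X$ to be minimal. Choose linearly independent sections
$s_0,s_1\in H^0(X,kK_X)$. Take a projective resolution $\pi:X'\to X$ such that
$f:=s_1/s_0$ is a morphism $X'\to\bP^1$ and the exceptional locus $\Exc(\pi)$
is a simple normal crossing divisor. For any fiber $F$ of $f$ we have
$$kK_{X'}\sim F+Z',$$
where $Z'\ge0$ is the fixed part of the pencil spanned by $s_0$ and $s_1$ on
$X'$. Fix a canonical divisor $K_{X'}$, and put $K_X:=\pi_*K_{X'}$ and
$H:=\pi^*K_X$. Then $H$ is nef and big, and $K_{X'}-H$ is effective and
supported on $\Exc(\pi)$.

From now on $F$ is a general fiber. It is smooth, and we allow it to be
disconnected. Let $S$ be any component of $F$. It is not contained in
$\Exc(\pi)$, $\Supp Z'$ or $\Supp H$. It is of general type, because
$K_S\sim K_{X'}|_S$ and $K_{X'}$ is big. Moreover $\pi(S)$ has multiplicity
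one in $\pi_*(F+Z')\in|kK_X|$. So Lemma \ref{L:adj} applies to $\nu=\pi|_S$,
with $L=(k+1)H|_S$.

Let $F^\circ$ be the dense open subset of $F$ obtained by removing
$\Exc(\pi)\cup\Supp Z'$ and, from each component, the finitely many curves
excepted in Lemma \ref{L:adj}(i).

\begin{prop}\label{P:sep}
If $r\ge1$ and $m\ge(r+2)(k+1)$, then $mK_{X'}$ separates any $r$ distinct
points of $F^\circ$.
\end{prop}

\begin{proof}
Put $t:=m-k-1\ge(r+1)(k+1)$. By Lemma \ref{L:adj}, on each component $S$ of
$F$ the nef $\bQ$-divisor $A:=tH|_S$ satisfies $A^2>(r+1)^2$, and
$A\cdot C\ge r+1$ for every irreducible curve $C$ meeting $F^\circ$. We have
$A\le\roundup{A}\le\roundup{tH}|_S$, with equality outside $\Exc(\pi)$. Hence,
by Lemma \ref{L:sep}, $K_S+\roundup{tH}|_S$ separates those of the given
points which lie on $S$.

By (b), $H^1(X',K_{X'}+\roundup{tH})=0$. So the restriction
$$H^0(X',K_{X'}+\roundup{tH}+F)\longrightarrow
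\bigoplus_{S\subset F}H^0(S,K_S+\roundup{tH}|_S)$$
is surjective, and $K_{X'}+\roundup{tH}+F$ separates all $r$ points. Finally
$$mK_{X'}\sim(K_{X'}+\roundup{tH}+F)+(tK_{X'}-\roundup{tH})+Z',$$
where the last two terms are effective and do not meet $F^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $m\ge4k+4$, and let $W$ be the closure of the image of $X'$ under
$\phi_m$. Proposition \ref{P:sep} with $r=2$ shows that $\phi_m$ is defined
and injective on $F^\circ$.

Since $m-k\ge3(k+1)$, the same proposition with $r=1$ gives a nonzero section
$u$ of $(m-k)K_{X'}$. Then $f=us_1/us_0$ is a quotient of two $m$-canonical
sections. So $f=g\circ\phi_m$ for a nonconstant rational function $g$ on $W$.
A general fiber of $g$ contains the surface $\phi_m(F^\circ)$, and therefore
$\dim W=3$.

Let $d$ be the degree of $\phi_m$. Choose dense open subsets $X_1\subset X'$
and $W_1\subset W$ such that $\phi_m:X_1\to W_1$ is finite \'etale of degree
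$d$ and $g$ is regular on $W_1$. For general $F$, the surface $F\cap X_1$ is
nonempty, and it is a union of fibers of this covering because
$f=g\circ\phi_m$. As $\dim(F\setminus F^\circ)\le1$, one of these fibers lies
entirely in $F^\circ$. Hence $d=1$.
\end{proof}

\begin{remark}
For $m\ge4k+5$, and so for Chen's range $m\ge5k+6$, both applications of
Proposition \ref{P:sep} have $t>(r+1)(k+1)$. The inequality $L^2\ge1$ is then
enough, and the last paragraph of the proof of Lemma \ref{L:adj} can be
skipped.
\end{remark}

\section{\rm The case with $p_g\ge 2$}\label{S:3}

No separate argument is required here. Theorem \ref{T:pg} is Theorem
\ref{T:main} with $k=1$. Taking $k=k_0(X)$ instead gives
$k_s(X)\le4k_0(X)+4\le8k_0(X)$, which is Corollary \ref{C:mu}.

\begin{remark}
A well-known example of Iano-Fletcher \cite{IF} shows that $4k+4$ is optimal
for $k=1$. The general hypersurface $X_{16}\subset\bP(1,1,2,3,8)$ has terminal
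singularities, canonical sheaf $\OO(1)$ and $p_g=2$. Forms of degree $7$ do
not involve the last variable, so $\phi_7$ factors through the double cover
$X_{16}\to\bP(1,1,2,3)$. Thus $\mu_s(3)=8$. For $k=2$ and $k=3$ the bound
$4k+4$ is not optimal, by \cite{CC3} and \cite{HY}.
\end{remark}

\end{document}
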